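\documentclass[reqno,a4paper,12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}

\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\1{\mathbf{1}}
\def\dH{\dim_{\mathcal{H}}}
\def\cH{\mathcal{H}}
\def\cP{\mathcal{P}}
\def\cQ{\mathcal{Q}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\RapDec}{RapDec}
\renewcommand\leq{\leqslant}
\renewcommand\geq{\geqslant}
\renewcommand\hat{\widehat}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Pinned distance sets and circular waves]{Hausdorff dimension of pinned distance sets and orthogonality of circular waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Liu: if $E\subset\R^2$ is compact, $\dH(E)>1$ and $0<\tau<1$, then the points $x$ for which $\{|x-y|:y\in E\}$ has Hausdorff dimension less than $\tau$ form a set of dimension at most
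$$\max\{2+3\tau-3\dH(E),\ 2-\dH(E)\}.$$
The main estimate comes from integration by parts and Cauchy-Schwarz. No decoupling, restriction estimates, wave packets or regularization of measures are used, and the necessary bound on radial projections is proved along the way.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Distance sets and the pinned problem}
For a compact set $E\subset\R^d$, $d\geq2$, and a point $x$, called the pin, write
$$\Delta(E)=\{|y-y'|:y,y'\in E\},\qquad \Delta_x(E)=\{|x-y|:y\in E\}.$$
Falconer's conjecture \cite{Fal85} predicts that $\Delta(E)$ has positive length as soon as the Hausdorff dimension $\dH(E)$ exceeds $\frac d2$. A proof was released by OpenAI in 2026 \cite{OAI26}; see also \cite{ILLLR26}. That result concerns $\Delta(E)$. For a pinned distance set of positive length, the lowest threshold we know of for general planar sets is still $\frac54$, due to Guth, Iosevich, Ou and Wang \cite{GIOW20}.

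\subsection{The $L^2$-method and ball inflation}
Take measures $\mu_E$ on $E$ and $\mu_F$ on a set of pins, and let $\nu_x$ be the image of $\mu_E$ under $y\mapsto|x-y|$. An identity of Liu \cite{Liu19} reduces the average of $\|\nu_x\|_2^2$ over the pins to a weighted restriction estimate for the circle. Guth, Iosevich, Ou and Wang split $\mu_E$ into wave packets. They discard those on tubes of large $\mu_F$-measure by Orponen's radial projection theorem \cite{Orp19}, and bound the others by refined decoupling.

Decoupling can be avoided. Liu \cite{Liu26} treated regular sets of pins by discarding heavy tubes at many scales. Gan, Liu and Wu \cite{GLW26} developed this into a second proof of the threshold $\frac54$, which is the closest work to ours. They decompose $\mu_F$ into uniform measures and prove a structure lemma for the branching functions. They then combine $L^2$ ball inflation at the coarse scales with a separate weighted $L^2$ estimate at the fine scales.

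\subsection{Dimension of pinned distance sets}
Below the threshold one looks for lower bounds on $\dH(\Delta_x(E))$. For planar sets with $\dH(E)>1$, Keleti and Shmerkin \cite{KS19} obtained $\min\{\frac23\dH(E),1\}$ for some $x\in E$. Liu \cite{Liu20} deduced the following improvement from the estimates of \cite{GIOW20}. Larger bounds are now available when $\dH(E)$ is near $1$; see \cite{FS23, IY26}.

\begin{thm}[Liu]\label{main}
Let $E\subset\R^2$ be compact with $\dH(E)>1$, and let $0<\tau<1$. Then
\begin{multline}\label{exceptional}
\dH\{x\in\R^2:\dH(\Delta_x(E))<\tau\}\\ \leq\max\{2+3\tau-3\dH(E),\ 2-\dH(E)\}.
\end{multline}
Consequently
\begin{equation}\label{sup}
\sup_{x\in E}\dH(\Delta_x(E))\geq\min\left\{\frac43\dH(E)-\frac23,\ 1\right\},
\end{equation}
and a single $x\in E$ achieves this bound if $\dH(E)>\frac54$ or $\cH^{\dH(E)}(E)>0$.
\end{thm}

\begin{remark}
In \cite{Liu20} the consequence \eqref{sup} is worded with a single pin for every $E$. It is derived there from \eqref{exceptional} alone, which in general gives only the supremum, since the pin may depend on $\tau$. The corrected form \eqref{sup} is the one recorded in \cite[Section 1.1]{IY26}. We do not prove that one pin suffices when $\dH(E)\leq\frac54$ and $\cH^{\dH(E)}(E)=0$.
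\end{remark}

\subsection{A proof by orthogonality}
We prove Theorem \ref{main} from textbook facts. By duality, $\hat{\nu_x}$ is controlled by superpositions of the circular waves $y\mapsto e^{-2\pi ir|x-y|}$. Two such waves are nearly orthogonal on a small square unless their centres are almost aligned with it. We add up the waves over larger and larger squares of pins, while observing them on smaller and smaller squares of points $y$.

This is a dual form of the ball inflation in \cite{Liu26, GLW26}, and the removal of heavy tubes at several scales is taken from those papers. Three changes shorten the argument.
\begin{itemize}
\item We keep the phase $|x-y|$ and discard pairs of points instead of wave packets. Hence we need neither the $L^2$-identity nor stationary phase, and the discarded part is estimated simply by its mass.
\item One inequality, \eqref{recursion}, is used at all scales, so there is no separate weighted estimate. The exponent comes from the short induction in Lemma \ref{scales}.
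\item The scales, and the meaning of ``heavy'', are read off from the mass of $\mu_F$ around each pin, so uniform measures are not needed. This also covers sets of pins of dimension less than $1$. These occur in \eqref{exceptional}, but lie outside the setting of \cite{GIOW20, GLW26}.
\end{itemize}

\medskip
{\bf Notation.} We write $A\lesssim B$ if $A\leq CB$, and $A\approx B$ if also $B\lesssim A$. Constants may depend on the measures and on the fixed exponents, but never on the scale. A quantity is $\RapDec(R)$ if it is $O_N(R^{-N})$ for all $N$.

Dyadic squares are half-open, and $CQ$ is the square concentric with $Q$ and $C$ times as wide. We put $\pi_x(y)=\frac{y-x}{|y-x|}$ and $v\wedge w=v_1w_2-v_2w_1$. Normalized length on $S^1$ is $\omega$, and $\theta^\perp$ is $\theta$ rotated by a right angle. For a measure $\nu$, $\|\nu\|$ is the total variation and $\hat\nu(\xi)=\int e^{-2\pi ix\cdot\xi}\,d\nu(x)$.

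\section{Good pairs and the $L^2$-estimate}\label{sec-L2}

Let $X=[0,1)^2$, and let $Y$ be a dyadic unit square with $\dist(X,3Y)\geq1$, so that $|x-y|\approx1$ on $X\times3Y$. In this section $\mu_F$ and $\mu_E$ are Borel probability measures on $X$ and $Y$ respectively. We assume that
\begin{equation}\label{frostman}
I_s(\mu_E):=\iint\frac{d\mu_E(y)\,d\mu_E(y')}{|y-y'|^{s}}<\infty,\qquad \sup_{x}\int\frac{d\mu_F(x')}{|x-x'|^{t}}<\infty,
\end{equation}
where $1<s<2$ and $2-s<t<2$. Recall that $I_s(\mu_E)=C_s\int|\hat{\mu_E}(\xi)|^2|\xi|^{s-2}\,d\xi$ \cite[Theorem 3.10]{Mat15}. Put
$$\beta=\min\left\{t,\ \frac{t+1}3\right\},\qquad e_{x,r}(y)=e^{-2\pi ir|x-y|}.$$

\begin{prop}\label{key}
Let $\gamma>2-s-\beta$. There is $c>0$ such that for every large $R=2^n$ there is a Borel set $G_n\subset X\times Y$ with
\begin{equation}\label{key-bad}
(\mu_F\times\mu_E)\big((X\times Y)\setminus G_n\big)\lesssim R^{-c}
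\end{equation}
and
\begin{equation}\label{key-good}
\int\int_{R/2}^{2R}\left|\int\1_{G_n}(x,y)\,e_{x,r}(y)\,d\mu_E(y)\right|^2dr\,d\mu_F(x)\lesssim R^{\gamma}.
\end{equation}
\end{prop}

For the proof, let $m_\epsilon=2\log_2(1+\frac1\epsilon)+1$, and fix $\epsilon>0$ so small that
\begin{equation}\label{epsilon}
2-s-\beta+2\epsilon m_\epsilon<\gamma.
\end{equation}
We assume $n\geq2/\epsilon$.

\subsection{Radial projections}
The first lemma is a form of Orponen's theorem \cite{Orp19}. We follow him in comparing radial projections with integrals over lines, and then treat one dyadic frequency at a time.

\begin{lem}\label{radial}
There is $c_0>0$ such that for all Borel sets $B\subset X\times S^1$,
$$(\mu_F\times\mu_E)\{(x,y):(x,\pi_x(y))\in B\}\lesssim(\mu_F\times\omega)(B)^{c_0}.$$
\end{lem}

\begin{proof}
Take a Schwartz function $\phi\geq0$ with $\int\phi=1$ and $\hat\phi$ compactly supported. For $k\geq0$ let $\mu_k=\mu_E*4^k\phi(2^k\cdot)$, and
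$$f_k(x,\theta)=\int_\R\mu_k(x+\rho\theta)\,d\rho=\int_\R\hat{\mu_E}(r\theta^\perp)\,\hat\phi(2^{-k}r\theta^\perp)\,e^{2\pi irx\cdot\theta^\perp}dr.$$
Then $0\leq f_k\lesssim2^k$. Note that
$$|\hat\phi(2^{-k-1}r\theta^\perp)-\hat\phi(2^{-k}r\theta^\perp)|^2\lesssim|2^{-k}r|^{s-1}e^{-\pi4^{-k}r^2}.$$
Integrate $f_{k+1}-f_k$ against its sign $\sigma(x,\theta)$, and apply Cauchy-Schwarz in $(r,\theta)$. With norms taken in $L^1(\mu_F\times\omega)$, this gives
$$\|f_{k+1}-f_k\|_1^2\lesssim2^{k(1-s)}I_s(\mu_E)\iint\left|\int\sigma\,e^{2\pi irx\cdot\theta^\perp}d\mu_F(x)\right|^2e^{-\pi4^{-k}r^2}dr\,d\omega.$$
Expand the square and integrate in $r$. The last double integral is at most
$$\iiint2^ke^{-\pi4^k((x-x')\cdot\theta^\perp)^2}d\omega\,d\mu_F\,d\mu_F\lesssim\iint\min\{2^k,|x-x'|^{-1}\}\,d\mu_F\,d\mu_F,$$
which is $\lesssim2^{k(1-\min\{t,1\})}$. So $f_k$ converges in $L^1$ to some $f$, and $\|f-f_k\|_1\lesssim2^{-k\eta}$, where $2\eta=s+\min\{t,1\}-2\in(0,1)$.

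If $g\geq0$ is bounded and continuous, polar coordinates about $x$ give
\begin{align*}
\iint g(x,\pi_x(y))\,d\mu_E\,d\mu_F&=\lim_{k\to\infty}\int\int_{3Y}g(x,\pi_x(y))\,\mu_k(y)\,dy\,d\mu_F\\
&\lesssim\lim_{k\to\infty}\iint gf_k\,d\omega\,d\mu_F=\iint gf\,d\omega\,d\mu_F.
\end{align*}
This is an inequality between finite Borel measures, so it holds for $g=\1_B$ too. For that choice the right side is $\lesssim2^k(\mu_F\times\omega)(B)+2^{-k\eta}$ for every $k\geq0$. Optimizing in $k$ proves the lemma.
\end{proof}

\subsection{Choice of scales}
A pair of integers $(i,j)$ is a \emph{step} if
\begin{equation}\label{step}
0\leq i<j\leq n,\qquad j\leq2i+\epsilon n.
\end{equation}
A \emph{chain} to $j$ is a sequence $0=j_0<\dots<j_m=j$ whose consecutive pairs are steps.

The cost in the next lemma is a variant of the total drop of Keleti and Shmerkin \cite{KS19}, who also merge consecutive steps. Moving backwards to an extremum, as we do, appears in \cite[Section 4]{GLW26}.

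\begin{lem}\label{scales}
Suppose $h:\{0,\dots,n\}\to\R$ satisfies $|h(l+1)-h(l)|\leq1$ for all $l<n$. Let $\kappa(i,j)=\max_{i\leq l\leq j}h(l)-h(i)$, and define the cost of a chain to be $h(0)+\sum_k\kappa(j_k,j_{k+1})$. Then some chain to $n$ has at most $m_\epsilon$ steps and costs at most $\Psi(n)$, where
$$\Psi(j)=\frac13\max_{0\leq l\leq j}\big(h(0)+2h(l)+l\big).$$
\end{lem}

\begin{proof}
We show by induction that some chain to $j$ costs at most $\Psi(j)$. This is clear for $j=0$. For $j\geq1$ let $i_0=\lfloor\frac{j-1}2\rfloor$, and let $i$ maximize $h$ on $\{i_0,\dots,j-1\}$. Since $j\leq2i+2$, the pair $(i,j)$ is a step. It suffices to check that $\Psi(i)+\kappa(i,j)\leq\Psi(j)$.

If $h(j)\leq h(i)$, then $\kappa(i,j)=0$ and we are done. Otherwise
$$\kappa(i,j)=h(j)-h(i)\leq h(j)-h(j-1)\leq1.$$
Every $l\leq i$ satisfies $2h(l)+l\leq2h(i)+j-1$. For $l\geq i_0$ this holds by the choice of $i$, and for $l<i_0$ it follows from $h(l)\leq h(i_0)+i_0-l$. Hence
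$$3\Psi(i)+3\kappa(i,j)\leq h(0)+2h(i)+j-1+3\kappa(i,j)\leq h(0)+2h(j)+j\leq3\Psi(j).$$

Now take a shortest chain to $n$ of cost at most $\Psi(n)$. Since $\kappa(i,j')\leq\kappa(i,j)+\kappa(j,j')$ for $i<j<j'$, no pair $(j_k,j_{k+2})$ can be a step. Thus $j_{k+2}>2j_k+\epsilon n$, and $n\geq j_{2k}\geq(2^k-1)\epsilon n$ whenever $2k\leq m$. It follows that $m\leq m_\epsilon$.
\end{proof}

We apply the lemma to a smoothed version of $\mu_F(B(x,2^{l-n}))$. For $x\in X$ let
$$M_l(x)=\int\frac{d\mu_F(x')}{(1+2^{n-l}|x-x'|)^2},\qquad K_{ij}(x)=\max_{i\leq l\leq j}\frac{2^{-l}M_l(x)}{2^{-i}M_i(x)}.$$
Clearly $M_l\leq M_{l+1}\leq4M_l$, so $1\leq K_{ij}\leq R$. Also $M_l\lesssim2^{(l-n)t}$ by \eqref{frostman}. For each $x$, Lemma \ref{scales} with $h(l)=\log_2(2^{-l}M_l(x))$ provides a chain $J=(j_0,\dots,j_m)$ to $n$, with $m\leq m_\epsilon$, such that
\begin{equation}\label{cost}
M_0(x)\prod_{k=0}^{m-1}K_{j_kj_{k+1}}(x)\leq\max_{0\leq l\leq n}\big(2^{-l}M_0(x)M_l(x)^2\big)^{1/3}\lesssim R^{-\beta}.
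\end{equation}
For the last inequality, note that $2^{-l}R^{-t}2^{2(l-n)t}$ is largest at $l=0$ or $l=n$.

There are only $O(n^{m_\epsilon})$ such chains. We partition $X$ into Borel sets $X_J$, indexed by them, so that \eqref{cost} holds with the chain $J$ for all $x\in X_J$.

\subsection{Good pairs}
For $0\leq i\leq n$, let $\cP_i$ consist of the dyadic squares in $X$ of side $2^{i-n}$ and positive $\mu_F$-measure. Let $\cQ_i$ consist of all dyadic squares in $Y$ of side $2^{-i}$. Thus $\cP_n=\{X\}$ and $\cQ_0=\{Y\}$. Write $p_i(x)\in\cP_i$ and $Q_i(y)\in\cQ_i$ for the squares containing $x$ and $y$. We ignore the $\mu_F$-null set where some $p_i(x)$ is undefined.

On a square $p\in\cP_i$, each $M_l$ with $l\geq i$ varies by at most a constant factor. Hence $K_{ij}(p):=\sup_pK_{ij}\approx K_{ij}(x)$ for $x\in p$. For the same reason,
\begin{equation}\label{doubling}
\int\frac{M_i(x)}{\mu_F(p_i(x))}\,d\mu_F(x)\leq\sum_{p\in\cP_i}\sup_pM_i\lesssim4^{n-i}\int_XM_i(x)\,dx\lesssim n.
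\end{equation}

Fix a step $(i,j)$. For $p,p'\in\cP_i$ and $Q\in\cQ_i$, write $p\sim_Qp'$ if $p$ and $p'$ lie in the same square of $\cP_j$ and
\begin{equation}\label{aligned}
|(x'-x)\wedge(y-x)|\leq R^\epsilon2^{i-n}\quad\text{for some }x\in p,\ x'\in p',\ y\in3Q.
\end{equation}
The left side is twice the area of the triangle $xx'y$, so the relation is symmetric. Call $(p,Q)$ \emph{good} for the step $(i,j)$ if
\begin{equation}\label{good}
\sum_{p':\,p'\sim_Qp}\mu_F(p')\leq R^{2\epsilon}K_{ij}(p)\,\mu_F(p).
\end{equation}
We can now define $G_n$. A pair $(x,y)\in X_J\times Y$ belongs to $G_n$ if $(p_i(x),Q_i(y))$ is good for each step $(i,j)$ of the chain $J$.

\begin{proof}[Proof of \eqref{key-bad}]
Fix a step $(i,j)$. Moving $x$ and $x'$ inside their squares changes the left side of \eqref{aligned} by $O(2^{i-n})$. Moving $y$ inside $3Q$ changes it by $O(2^{j-n}2^{-i})$, which is $O(R^\epsilon2^{i-n})$ by \eqref{step}. So for \emph{every} $(x,y)\in p\times Q$, all squares $p'\sim_Qp$ lie in the tube $T(x,\pi_x(y))$, where
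$$T(x,\theta)=\{x':|x'-x|<2^{j-n+1},\ |(x'-x)\wedge\theta|<CR^\epsilon2^{i-n}\}.$$
Therefore, if $(p_i(x),Q_i(y))$ is not good, then $(x,\pi_x(y))$ belongs to
$$B=\{(x,\theta):\mu_F(T(x,\theta))>R^{2\epsilon}K_{ij}(x)\,\mu_F(p_i(x))\}.$$

A given $x'$ lies in $T(x,\theta)$ for a set of $\theta$ of measure $\lesssim\min\{1,R^\epsilon2^{i-n}/|x-x'|\}$. Hence
$$\int\mu_F(T(x,\theta))\,d\omega(\theta)\lesssim R^\epsilon\sum_{l=i}^j2^{i-l}\mu_F(B(x,2^{l-n+1}))\lesssim nR^\epsilon K_{ij}(x)M_i(x).$$
By Markov's inequality in $\theta$ and \eqref{doubling}, $(\mu_F\times\omega)(B)\lesssim n^2R^{-\epsilon}$. Applying Lemma \ref{radial} and summing over the at most $n^2$ steps, we obtain \eqref{key-bad} with $c=c_0\epsilon/2$.
\end{proof}

\subsection{Orthogonality of circular waves}
By translating and dilating one smooth function, choose cutoffs $\1_{2Q}\leq\chi_Q\leq\1_{3Q}$ for the dyadic squares $Q\subset Y$. For smooth functions on $3Y$ set
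$$\langle u,v\rangle_Q=\sum_{|\alpha|\leq2}R^{-2|\alpha|}\int\partial^\alpha u\,\overline{\partial^\alpha v}\,\chi_Q\,dy,\qquad\|u\|_Q^2=\langle u,u\rangle_Q.$$
The derivatives are included only so that the Sobolev embedding $H^2\subset L^\infty$ on the unit square gives, after rescaling,
\begin{equation}\label{sobolev}
\sup_q|u|\lesssim R\,\|u\|_q,\qquad q\in\cQ_n.
\end{equation}

\begin{lem}\label{orthogonal}
Let $(i,j)$ be a step and $Q\in\cQ_i$. Suppose that $p,p'\in\cP_i$ lie in the same square of $\cP_j$ and $p\not\sim_Qp'$. Then, uniformly for $x\in p$, $x'\in p'$ and $r,r'\in[R/2,2R]$,
$$\langle e_{x,r},e_{x',r'}\rangle_Q=\RapDec(R).$$
\end{lem}

\begin{proof}
The inner product has the form $\int e^{-2\pi i\Phi}A\,\chi_Q\,dy$, where $A$ and each of its derivatives are $O(1)$, and
$$\Phi(y)=r|x-y|-r'|x'-y|=(r-r')|x-y|+r'\big(|x-y|-|x'-y|\big).$$
Since $R|x-x'|\lesssim2^j$, we have $|\partial^\alpha\Phi|\lesssim_\alpha|r-r'|+2^j$ on $3Q$. The gradient $\nabla\Phi=r\pi_x(y)-r'\pi_{x'}(y)$ has length at least $|r-r'|$. Because \eqref{aligned} fails, it also satisfies
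$$|\nabla\Phi|\geq r\,|\pi_x(y)\wedge\pi_{x'}(y)|\gtrsim R^\epsilon2^i\quad\text{on }3Q.$$

Rescale $Q$ to a unit square, and let $\lambda=R^\epsilon+2^{-i}|r-r'|$. The new phase $\widetilde\Phi$ satisfies $|\nabla\widetilde\Phi|\gtrsim\lambda$. By \eqref{step}, its derivatives of order two or more are $\lesssim4^{-i}(|r-r'|+2^j)\leq\lambda$. So the vector field $\nabla\widetilde\Phi/|\nabla\widetilde\Phi|^2$ and each of its derivatives are $O(\lambda^{-1})$. Every integration by parts along this field gains a factor $\lambda^{-1}\leq R^{-\epsilon}$.
\end{proof}

\begin{proof}[Proof of \eqref{key-good}]
Fix a chain $J$. Let $a(x,r)$ vanish outside $X_J\times[R/2,2R]$ and satisfy $\iint|a|^2\,dr\,d\mu_F=1$. Put
$$w_x(y)=\int a(x,r)\,e_{x,r}(y)\,dr,\qquad u(y)=\int\1_{G_n}(x,y)\,w_x(y)\,d\mu_F(x).$$
There are $O(n^{m_\epsilon})$ chains, so by duality and \eqref{epsilon} it suffices to show
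\begin{equation}\label{dual}
\left|\int u\,d\mu_E\right|^2\lesssim R^{2-s-\beta+2\epsilon m_\epsilon}.
\end{equation}

We assemble $u$ along the chain. For $p\in\cP_0$ let $u_{p,Y}=\int_pw_x\,d\mu_F(x)$. Given a step $(i,j)$ of $J$ and squares $P\in\cP_j$, $q\in\cQ_j$, let $Q\in\cQ_i$ be the square containing $q$, and define
$$u_{P,q}=\sum_{\substack{p\in\cP_i,\ p\subset P\\(p,Q)\text{ good}}}u_{p,Q}.$$
Each $u_{P,q}$ is the integral of $w_x$ over a fixed subset of $P$, so it is smooth on all of $3Y$. By the definition of $G_n$, we have $u=u_{X,q}$ on each $q\in\cQ_n$. For $j$ in the chain and $P\in\cP_j$, let
$$S(P)=\sum_{q\in\cQ_j}\|u_{P,q}\|_q^2.$$

Consider a step $(i,j)$ of $J$. The function $u_{P,q}$ is the same for all $q\subset Q$. Moreover $\sum_{q\subset Q}\chi_q\leq9\chi_Q$, because $3q\subset2Q$. Hence
$$S(P)\leq9\sum_{Q\in\cQ_i}\ \sum_{\substack{p,p'\subset P\\(p,Q),\,(p',Q)\text{ good}}}|\langle u_{p,Q},u_{p',Q}\rangle_Q|.$$
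The terms with $p\not\sim_Qp'$ contribute $\RapDec(R)$ by Lemma \ref{orthogonal}, as $\iint|a|\,dr\,d\mu_F\lesssim R^{1/2}$. For the other terms we use
$$2|\langle u_{p,Q},u_{p',Q}\rangle_Q|\leq\frac{\mu_F(p')}{\mu_F(p)}\|u_{p,Q}\|_Q^2+\frac{\mu_F(p)}{\mu_F(p')}\|u_{p',Q}\|_Q^2.$$
The symmetry of $\sim_Q$ and \eqref{good} now give
\begin{equation}\label{recursion}
S(P)\leq9R^{2\epsilon}\sum_{p\in\cP_i,\ p\subset P}K_{ij}(p)\,S(p)+\RapDec(R).
\end{equation}

To start the recursion, observe that $w_x(y)$ is the Fourier transform of $a(x,\cdot)$ evaluated at $|x-y|$. Polar coordinates and Plancherel's theorem give $\|w_x\|_Y^2\lesssim\int|a(x,r)|^2\,dr$. So for $p\in\cP_0$, by Cauchy-Schwarz,
$$S(p)\leq\mu_F(p)\int_p\|w_x\|_Y^2\,d\mu_F(x)\lesssim\int_p\int M_0(x)\,|a(x,r)|^2\,dr\,d\mu_F(x).$$
Apply \eqref{recursion} to each of the $m\leq m_\epsilon$ steps of $J$. The errors are multiplied by at most a fixed power of $R$, so
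$$S(X)\lesssim R^{2\epsilon m}\iint M_0(x)\prod_{k=0}^{m-1}K_{j_kj_{k+1}}(x)\,|a(x,r)|^2\,dr\,d\mu_F(x)+\RapDec(R).$$
By \eqref{cost}, this is $\lesssim R^{2\epsilon m_\epsilon-\beta}$. Finally, \eqref{sobolev} and Cauchy-Schwarz give
$$\left|\int u\,d\mu_E\right|^2\lesssim R^2S(X)\sum_{q\in\cQ_n}\mu_E(q)^2\lesssim R^{2-s}I_s(\mu_E)\,S(X).$$
This proves \eqref{dual}, and with it Proposition \ref{key}.
\end{proof}

\section{A criterion for Hausdorff dimension}

Proposition \ref{key} discards a different set of pairs at each frequency. As in \cite[Section 3]{ILLLR26}, we sum the discarded parts in $L^1$. We then use a familiar fact from potential theory: a measure that is the sum of an $L^1$ function and a distribution of finite energy cannot live on a set of zero capacity (compare \cite{BGO96}). Here is the version we need, with its proof.

\begin{lem}\label{criterion}
Let $\nu$ be a compactly supported probability measure on $\R$, and let $0<\tau<1$. Suppose there are finite positive measures $\nu_n$, $n>n_0$, with
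\begin{equation}\label{summable}
\sum_{n>n_0}\left(\|\nu-\nu_n\|+2^{-n(1-\tau)}\int_{2^{n-1}}^{2^{n+1}}|\hat{\nu_n}(r)|^2\,dr\right)<\infty.
\end{equation}
Then $\cH^\tau(\supp\nu)>0$.
\end{lem}

\begin{proof}
Take a Schwartz function $\psi$ with $\1_{[-1,1]}\leq\hat\psi\leq\1_{[-2,2]}$, and let $\psi_n=2^n\psi(2^n\cdot)$. The series
$$f=\nu*\psi_{n_0}+\sum_{n>n_0}(\nu-\nu_n)*(\psi_n-\psi_{n-1})$$
converges in $L^1(\R)$, and $\hat\nu-\hat f=\sum_{n>n_0}\hat{\nu_n}\,(\hat{\psi_n}-\hat{\psi_{n-1}})$. The $n$-th term is supported in $2^{n-1}\leq|r|\leq2^{n+1}$, and $|\hat{\nu_n}|$ is even. Therefore
\begin{equation}\label{energy}
\int|\hat\nu(r)-\hat f(r)|^2\,|r|^{\tau-1}\,dr<\infty.
\end{equation}

Suppose $\cH^\tau(\supp\nu)=0$. Given $0<\eta<1$, cover $\supp\nu$ by finitely many open intervals $I$ with $\sum|I|^\tau<\eta$. Let $g_I$ be the trapezoidal function equal to $1$ on $I$ and to $0$ outside $3I$, and let $g=\max_Ig_I$. Then $|g(\rho)-g(\rho')|^2\leq\sum_I|g_I(\rho)-g_I(\rho')|^2$. By Plancherel's theorem and scaling,
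$$\int|\hat g(r)|^2|r|^{1-\tau}\,dr=C_\tau\iint\frac{|g(\rho)-g(\rho')|^2}{|\rho-\rho'|^{2-\tau}}\,d\rho\,d\rho'\lesssim\sum_I|I|^\tau<\eta.$$
Since $g$ is Lipschitz with compact support, $\hat g\in L^1$. Thus \eqref{energy} and Cauchy-Schwarz yield
$$1=\int g\,d\nu=\int gf+\int\overline{\hat g}\,(\hat\nu-\hat f)\leq\int_{\bigcup3I}|f|+C\eta^{1/2}.$$
The set $\bigcup3I$ has length at most $3\eta$, so the right side tends to $0$ with $\eta$. This is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{main}}

The set in \eqref{exceptional} is contained in
$$F=\{x\in\R^2:\cH^\tau(\Delta_x(E))=0\}.$$
For each $k$, the points $x$ for which $\Delta_x(E)$ has a finite cover by open intervals with $\sum|I|^\tau<1/k$ form an open set. The intersection of these sets is $F$, so $F$ is Borel.

Suppose that $\dH(F)$ exceeds the right side of \eqref{exceptional}. Choose $s$ and $t$ with
$$1<s<\dH(E),\qquad\max\{2+3\tau-3s,\ 2-s\}<t<\dH(F).$$
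By Frostman's lemma \cite[Theorem 2.7]{Mat15}, a Borel set of dimension greater than $\alpha>0$ carries a probability measure that gives mass $O(\rho^\alpha)$ to every ball of radius $\rho$. Taking $\alpha$ slightly larger than $s$ and $t$, we get measures $\mu_E$ on $E$ and $\mu_F$ on $F$ satisfying \eqref{frostman}.

These measures have no atoms. We may therefore restrict them to two dyadic squares of positive measure and equal size, whose distance is at least ten times that size. After normalizing the measures and applying a similarity, we are in the setting of Section \ref{sec-L2}.

Both $t$ and $\frac{t+1}3$ exceed $1+\tau-s$, so we can pick $\gamma$ with $2-s-\beta<\gamma<1-\tau$. Let $G_n$ be given by Proposition \ref{key}. Let $\nu_x$ and $\nu_{x,n}$ be the images of $\mu_E$ and $\1_{G_n}(x,\cdot)\mu_E$ under $y\mapsto|x-y|$. By \eqref{key-bad} and \eqref{key-good},
\begin{multline*}
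\int\sum_{n>n_0}\left(\|\nu_x-\nu_{x,n}\|+2^{-n(1-\tau)}\int_{2^{n-1}}^{2^{n+1}}|\hat{\nu_{x,n}}(r)|^2\,dr\right)d\mu_F(x)\\
\lesssim\sum_{n>n_0}\left(2^{-cn}+2^{-n(1-\tau-\gamma)}\right)<\infty.
\end{multline*}
So \eqref{summable} holds for $\mu_F$-almost every $x$. As $\supp\nu_x\subset\Delta_x(E)$, Lemma \ref{criterion} shows that no such $x$ lies in $F$. This contradicts $\mu_F(F)=1$ and proves \eqref{exceptional}.

Now let $\tau$ increase along a sequence to $\min\{\frac43\dH(E)-\frac23,1\}$. For each term of the sequence the right side of \eqref{exceptional} is less than $\dH(E)$, which gives \eqref{sup}. The union of the corresponding exceptional sets has zero $\cH^{\dH(E)}$-measure, and its dimension is at most $\max\{5-3\dH(E),2-\dH(E)\}$. Hence it cannot contain $E$ if $\cH^{\dH(E)}(E)>0$ or $\dH(E)>\frac54$. \qed

\begin{remark}
The argument also gives the theorem of \cite{GIOW20}. If $\dH(E)>\frac54$, place both measures on $E$, with $s=t>\frac54$. Then $\gamma$ can be taken negative, so \eqref{summable} and \eqref{energy} hold with $\tau=1$. Thus $\nu_x\in L^1+L^2$, and $\Delta_x(E)$ has positive length, for $\mu_F$-almost every $x$.
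\end{remark}

\end{document}
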